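# A short proof of the Fredholm and regularity theorem for $\mu$-transmission pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grubb showed that Dirichlet-type problems for elliptic $\mu$-transmission operators are Fredholm in the scales $B^s_{p,q}$ and $F^s_{p,q}$, with solutions of optimal regularity. Her proof rests on the Boutet de Monvel calculus and its extension to these scales. We prove the full theorem without that calculus. Division by tangential vector fields gives the theory in $L_2$-Sobolev spaces of integer order, and one commutator criterion carries it to all the other spaces. The method also treats nonlocal and Neumann-type boundary conditions. For Dirichlet solutions of $(-\Delta)^au=f\in L_\infty(\Omega)$ it gives $u\in d^aC^a(\overline\Omega)$ for all $0<a<1$.

---

The $L_2$-theory of elliptic pseudodifferential operators ($\psi$do's) on a smooth set $\Omega$ goes back to Vishik and Eskin, see [E81], and to lecture notes of Hörmander from 1965. Grubb [G15] developed it in $H^s_p$-spaces by reducing an operator $P$ of type $\mu$ to an operator $Q$ of order and type $0$. In [G14] she reached the Besov and Triebel-Lizorkin scales. The central result there is Theorem 3.2, on which the Hölder estimates and the study of other boundary conditions are built. It leads in particular to
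$$
r^+(-\Delta)^au\in L_\infty(\Omega),\quad u\in e^+L_\infty(\Omega)\implies u\in e^+d^aC^a(\overline\Omega),\tag{0.1}
$$
for $0<a<1$, $a\ne\frac12$, where $d$ is the distance to the boundary.

The analytic work in that proof lies in three earlier theories: the Boutet de Monvel calculus of singular Green, trace and Poisson operators with its parametrix construction [B71], its $L_p$-version [G90], and Johnsen's extension to $B^s_{p,q}$ and $F^s_{p,q}$ [J96]. Other approaches allow rougher domains but do not give this theorem. Those of [RS14, AR20, GR26] concern Hölder estimates for integral operators with positive kernels. Abels and Grubb [AG23] work in $H^s_p$, with a nonsmooth Boutet de Monvel calculus.

We replace the three theories by two observations.

1. An operator of order and type $0$ has the form $c+\sum A_iV_i$. Here $c$ is a function, the $A_i$ have order $-1$, and each $V_i$ is a tangential vector field or the identity. This gives both continuity and elliptic regularity in integer-order Sobolev spaces, by induction.
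2. If each commutation with a smooth function gains one $L_2$-derivative, for an operator and for its adjoint, then the operator is continuous in all the spaces in question. This property passes to inverses, so no parametrix has to be constructed.

We obtain [G14, Th. 3.2 and 3.5] for all the parameters allowed there, and (0.1) also for $a=\frac12$. The proof uses the $\psi$do calculus on closed manifolds, general facts on function spaces, and the order-reducing operators that define the solution spaces.

Several ideas are borrowed. The reduction to $Q$ and the adjoining of boundary values are Grubb's [G15], and the reduction to the boundary in Section 4 follows [G14]. Freezing of coefficients and Nirenberg's difference quotients are used as in the old $L_2$-theory, cf. [G15, Sect. 3]. Division by tangential fields comes from the theory of conormal distributions [H85, Sect. 18.2]. The control of inverses by commutators is due to Beals [B77], cf. also [CM78]; Schrohe [S99] applied it within the Boutet de Monvel calculus. Our proof of the second observation adapts the atom-to-molecule method of Frazier and Jawerth [FJ90] to a boundary.

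*Outline.* Section 1 lists the definitions and the quoted facts. Section 2 gives the consequences for $(-\Delta)^a$. The main theorem is proved in Sections 3.1–3.4, and Section 3.5 extracts the factor $d^\mu$. Section 4 treats other boundary conditions and systems.

## 1. Preliminaries

Let $\overline\Omega$ be a smooth compact subset of an $n$-dimensional Riemannian manifold $\Omega_1$, with interior $\Omega$ and boundary $\Sigma$. Only a neighborhood of $\overline\Omega$ matters, so we take $\Omega_1$ closed. Near $\Sigma$ we use normal coordinates $(x',x_n)$. The function $d\in C^\infty(\Omega_1)$ equals $x_n$ there and is positive on $\Omega$. We write $r^+$ for restriction to $\Omega$, $e^+$ for extension by zero, $A_+=r^+Ae^+$, and $\gamma_jv=\partial_n^jv|_\Sigma$.

The symbol $X^s$ stands for $B^s_{p,q}$ or $F^s_{p,q}$, where $1\le p\le\infty$ and $0<q\le\infty$, with $p<\infty$ in the $F$-case. We put $1/p'=1-1/p$. The restrictions to $\Omega$ form $\overline X^s$, and the elements supported in $\overline\Omega$ form $\dot X^s$. We set $Y^s=B^s_{p,r}(\Sigma)$, with $r=q$ in the $B$-case and $r=p$ in the $F$-case. Moreover $C^s_*=B^s_{\infty,\infty}$, and $H^l=\overline H^l_2(\Omega)$ for $l\in\mathbb N_0$.

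The following facts are standard [T83, T92, RuS96].

**(a)** A $\psi$do of order $m$ maps $X^s(\Omega_1)$ continuously into $X^{s-\operatorname{Re}m}(\Omega_1)$. The space $C^\infty(\overline\Omega)$ is dense in $\overline X^s$ for the norm of $\overline X^\sigma$, $\sigma<s$.

**(b)** For $-1/p'<t<1/p$, $e^+\colon\overline X^t\to\dot X^t$ is a homeomorphism with inverse $r^+$.

**(c)** For $t>M-1/p'$, $\{\gamma_0,\dots,\gamma_{M-1}\}\colon\overline X^t\to\prod_{j<M}Y^{t-j-1/p}$ is continuous and has a continuous right inverse.

In the next two facts, the norm of a sequence of functions is that of $\ell_q(L_p)$ in the $B$-case and of $L_p(\ell_q)$ in the $F$-case.

**(d)** (Peetre.) Let $U=\sum_{k\ge0}U_k$ be a Littlewood-Paley decomposition on $\mathbb R^n$, and let $U_k^*(x)=\sup_y|U_k(y)|(1+2^k|x-y|)^{-L}$ with $L$ large. Then $\|(2^{ks}U_k^*)\|\le C\|U\|_{X^s}$.

**(e)** (Rychkov [R99, Th. 3.2], cf. [Y21, Th. 1].) There are $\varphi_j\in\mathcal S(\mathbb R^n)$, $j\ge0$, supported in $\{x_n\le0\}$, such that for restrictions $u$ of tempered distributions, $\|u\|_{\overline X^s(\mathbb R^n_+)}$ is equivalent to $\|(2^{js}\varphi_j*u)\|$ taken over $\mathbb R^n_+$. For $j\ge1$, $\varphi_j(x)=2^{(j-1)n}\varphi_1(2^{j-1}x)$, and all moments of $\varphi_1$ vanish.

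Let $\Psi^{m,\mu}$ be the set of classical $\psi$do's of order $m\in\mathbb C$ and *type* $\mu\in\mathbb C$. This means that, with $N$ denoting the interior normal at $x\in\Sigma$,
$$
\partial_x^\beta\partial_\xi^\alpha p_j(x,-N)=e^{\pi i(m-2\mu-j-|\alpha|)}\partial_x^\beta\partial_\xi^\alpha p_j(x,N)\quad\text{for all }j,\alpha,\beta.\tag{1.1}
$$
The type matters only modulo $\mathbb Z$. By the symbol formulas, orders and types add under composition, and adjoints of operators in $\Psi^{m,\mu}$ lie in $\Psi^{\bar m,\bar m-\bar\mu}$. Differential operators have type $0$.

An elliptic $P$ has *factorization index* $\mu_0$ if $p_0=p_-p_+$ at each point of $\Sigma$, with $p_+$ and $p_-$ homogeneous of degrees $\mu_0$ and $m-\mu_0$. Here $p_\pm$ is continuous and nonzero for $\xi\ne0$, $\pm\operatorname{Im}\xi_n\le0$, and holomorphic in $\xi_n$ in the open half-plane.

The solution spaces are defined by means of elliptic operators $\Lambda_+^\mu\in\Psi^{\mu,\mu}$ that preserve support in $\overline\Omega$ (constructed in [G15, Th. 1.3] and denoted $\Lambda_+^{(\mu)}$ there). As in [G14], we take $\Lambda_+^{-\mu}$ inverse to $\Lambda_+^\mu$. The principal symbol at $\Sigma$ is $\lambda_+^\mu$, where $\lambda_+$ is a factor like $p_+$, of degree $1$, equal to $i\xi_n$ to infinite order at $\xi'=0$. One sets
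$$
X^{\mu(s)}=\Lambda_+^{-\mu}e^+\overline X^{s-\operatorname{Re}\mu},\qquad s>\operatorname{Re}\mu-1/p'.\tag{1.2}
$$
The adjoints $\Lambda_-^\mu=(\Lambda_+^{\bar\mu})^*\in\Psi^{\mu,0}$ preserve support in $\Omega_1\setminus\Omega$. They therefore induce operators $\Lambda^\mu_{-,+}$ on restrictions, with $\Lambda_{-,+}^\mu r^+=r^+\Lambda_-^\mu$. By (a), there are homeomorphisms for all $s$:
$$
\Lambda_+^\mu\colon\dot X^s\to\dot X^{s-\operatorname{Re}\mu},\qquad\Lambda_{-,+}^\mu\colon\overline X^s\to\overline X^{s-\operatorname{Re}\mu}.\tag{1.3}
$$

Finally, let $I^\nu=(x_n)_+^\nu/\Gamma(\nu+1)$, continued analytically in $\nu$. Its Fourier transform is $(i\xi_n)^{-\nu-1}$ for $\xi_n\neq0$. The space $\mathcal E_\mu$ consists of the distributions $u$ that are supported in $\overline\Omega$, are smooth in $\Omega$, and have an expansion $u\sim\sum_{j\ge0}u_j(x')I^{\mu+j}$ at $\Sigma$, with smooth $u_j$ and increasingly smooth remainders. The boundary values are $\gamma_{\mu,j}u=u_j$, and $\varrho_{\mu,M}=\{\gamma_{\mu,0},\dots,\gamma_{\mu,M-1}\}$. They are extended to $X^{\mu(s)}$ in Section 3.4.

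## 2. The Dirichlet problem for the fractional Laplacian

We begin with the basic example, using Theorems 3.1 and 3.8 below. The following theorem contains [G14, Th. 2.2].

**Theorem 2.1.** *Let $\Omega\subset\mathbb R^n$ be smooth and bounded, let $a>0$, and let $s>a-1/p'$. Then $r^+(-\Delta)^a\colon X^{a(s)}\to\overline X^{s-2a}$ is bijective. If $u\in\dot X^\sigma$ for some $\sigma>a-1/p'$, and $f=r^+(-\Delta)^au\in\overline X^{s-2a}$, then $u\in X^{a(s)}$.*

*When $f\in\overline C_*^t$ with $t>-a$, the solution lies in $e^+d^a\overline C_*^{a+t}$, and locally in $C_*^{2a+t}$ on $\Omega$. In particular, (0.1) holds for all $0<a<1$.*

*Proof.* The symbol $|\xi|^{2a}=(|\xi'|-i\xi_n)^a(|\xi'|+i\xi_n)^a$ is even, so the type and the factorization index equal $a$, and Theorem 3.1 applies. Let $Q$ be as in (3.3). For $0\ne v\in L_2(\Omega)$ and $u=\Lambda_+^{-a}e^+v$,
$$
(Q_+v,v)=(2\pi)^{-n}\int|\xi|^{2a}|\hat u|^2\,d\xi>0 .
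$$
Hence $Q_+$ and $Q_+^*$ are injective, and the kernel and range complement found in Section 3.3 are zero. The Hölder statements follow from Theorem 3.8 and interior ellipticity. For (0.1), use $L_\infty\subset C^0_*$. $\square$

## 3. Dirichlet-type problems in general spaces

This is the main theorem, [G14, Th. 3.2 and 3.5].

**Theorem 3.1.** *Let $P\in\Psi^{m,\mu}$.*

$1^\circ$ *For $s>\operatorname{Re}\mu-1/p'$, $r^+P$ is continuous from $X^{\mu(s)}$ to $\overline X^{s-\operatorname{Re}m}$.*

$2^\circ$ *Let $P$ moreover be elliptic with factorization index $\mu_0\in\mu+\mathbb Z$, and let $s>\operatorname{Re}\mu_0-1/p'$. If $u\in\dot X^\sigma$ for some $\sigma>\operatorname{Re}\mu_0-1/p'$, and $r^+Pu\in\overline X^{s-\operatorname{Re}m}$, then $u\in X^{\mu_0(s)}$. The following operator is Fredholm:*
$$
r^+P\colon X^{\mu_0(s)}\to\overline X^{s-\operatorname{Re}m}.\tag{3.1}
$$

$3^\circ$ *With $P$ and $s$ as in $2^\circ$, $M\in\mathbb N$ and $\mu'=\mu_0-M$, the following operator is Fredholm:*
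$$
\{r^+P,\varrho_{\mu',M}\}\colon X^{\mu'(s)}\to\overline X^{s-\operatorname{Re}m}\times\prod_{0\le j<M}Y^{s-\operatorname{Re}\mu'-j-1/p}.\tag{3.2}
$$

$4^\circ$ *There are finite dimensional spaces $\mathcal N\subset\mathcal E_{\mu_0}$ and $\mathcal M\subset C^\infty(\overline\Omega)$, independent of $s,p,q$ and of the choice of $B$ or $F$, such that (3.1) and (3.2) have kernel $\mathcal N$ and range complement $\mathcal M$, resp. $\mathcal M\times\{0\}$.*

As in [G15], we pass to
$$
Q=\Lambda_-^{\mu-m}P\Lambda_+^{-\mu}\in\Psi^{0,0},\qquad Q_+=\Lambda_{-,+}^{\mu-m}\,(r^+P)\,\Lambda_+^{-\mu}e^+ .\tag{3.3}
$$
In the elliptic case we take $\mu=\mu_0$. Then $q_0=q_-q_+$ at $\Sigma$, with factors of degree $0$. By the Paley-Wiener theorem,
$$
q_0(x',0,\xi',D_n)_+\ \text{ is invertible in }L_2(\mathbb R_+)\text{ for all }x'\in\Sigma,\ \xi'\ne0,\tag{3.4}
$$
with inverse $q_+^{-1}(D_n)_+\,q_-^{-1}(D_n)_+$. The factors will not be used again.

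### 3.1 Sobolev spaces of integer order

Let $V_1,\dots,V_K$ be real vector fields that generate, over $C^\infty(\Omega_1)$, the fields tangent to $\Sigma$. Let $V_0=I$. These operators commute with $e^+$ on $H^1$.

**Lemma 3.2.** *If $A\in\Psi^{0,0}$ and $a_0(x,N)=0$ on $\Sigma$, then $A=\sum_{i=0}^KA_iV_i$ with $A_i\in\Psi^{-1,0}$.*

*Proof.* By (1.1), $a_0(x,\xi)-a_0(x,-\xi)$ vanishes to infinite order on the conormal bundle $\{x_n=0,\ \xi'=0\}$. So $a_0$ vanishes on both halves of this bundle, and near it Taylor's formula gives
$$
a_0=\sum_{j<n}b_j\,\xi_j+b_n\,x_n\xi_n .
$$
Here $b_j$ for $j<n$, and $\xi_nb_n$, are the means of $\partial_{\xi_j}a_0$, resp. $\partial_{x_n}a_0$, over the points $(x',\theta x_n,\theta\xi',\xi_n)$, $0\le\theta\le1$. The $b_j$ have degree $-1$ and are odd in $\xi$ to infinite order at the conormal bundle. Thus they have type $0$.

Away from the conormal bundle, one of the symbols of $V_1,\dots,V_K$ is nonzero, and we divide by it. A partition of unity, even in $\xi$, now gives $A_1,\dots,A_K\in\Psi^{-1,0}$ such that $A_0=A-\sum_{i\ge1}A_iV_i$ has order $-1$. $\square$

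For any $A\in\Psi^{0,0}$, choose a smooth function $c$ equal to $a_0(x,N)$ on $\Sigma$, and apply the lemma to $A-c$. For every vector field $Z$ and $v\in H^1$ we get
$$
ZA_+v=Z(cv)+\sum_i(ZA_i)_+V_iv,\qquad ZA_i\in\Psi^{0,0}.\tag{3.5}
$$

**Proposition 3.3.** *If $A\in\Psi^{-k,0}$ and $k,l\in\mathbb N_0$, then $A_+\colon H^l\to H^{l+k}$ is continuous.*

*Proof.* For $k=0$, use $L_2$-continuity, (3.5), and induction on $l$. For $k>0$, apply this to $DA$, where $D$ is any differential operator of order $\le k$. $\square$

**Proposition 3.4.** *Let $Q\in\Psi^{0,0}$ be elliptic and satisfy (3.4). Then $Q_+$ is Fredholm in $L_2(\Omega)$. If $v\in L_2(\Omega)$ and $Q_+v\in H^l$, then $v\in H^l$. The same holds for $Q_+^*$.*

*Proof.* The inverses in (3.4) are uniformly bounded, by homogeneity and compactness. Hence $q_0(x_0,D)_+$ is invertible in $L_2(\mathbb R^n_+)$ for $x_0\in\Sigma$. For $x_0\in\Omega$, $q_0(x_0,D)$ is invertible in $L_2(\mathbb R^n)$.

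On functions supported close to $x_0$, $Q$ differs from $q_0(x_0,D)$ by an operator of small norm plus a compact one. Commutators of $Q$ with cutoff functions are compact. A partition of unity therefore gives
$$
\|v\|_{L_2}\le C\big(\|Q_+v\|_{L_2}+\|e^+v\|_{H^{-1}(\Omega_1)}\big).\tag{3.6}
$$
The adjoint $Q^*$ satisfies the same hypotheses, so $Q_+$ is Fredholm.

Assume the regularity statement for $l$, and let $Q_+v\in H^{l+1}$. Then $v\in H^l$. Let $V$ be one of $V_1,\dots,V_K$, and let $\tau_h$ be the pullback by its flow, which preserves $\Omega$. For $v_h=(\tau_hv-v)/h$,
$$
Q_+v_h=\frac{\tau_h-I}{h}\,Q_+v+\frac1h\int_0^h\tau_{h-\theta}[Q,V]_+\tau_\theta v\,d\theta .
$$
This is bounded in $L_2$ as $h\to0$, and by (3.6) so is $v_h$. In the limit, $Vv\in L_2$, $Ve^+v=e^+Vv$, and
$$
Q_+Vv=VQ_+v+[Q,V]_+v\in H^l.
$$
By the induction hypothesis, $Vv\in H^l$.

Now apply Lemma 3.2 to $I-bQ$, where $b$ is smooth and $b\,q_0(x,N)=1$ on $\Sigma$. By Proposition 3.3,
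$$
v=bQ_+v+\sum_iA_{i,+}V_iv\in H^{l+1}.\qquad\square
$$

### 3.2 A commutator criterion

**Definition 3.5.** $\mathcal A$ is the set of operators $T$ in $L_2(\Omega)$ such that
$$
[f_1,[f_2,\dots[f_k,T]\dots]]\colon H^l\to H^{l+k}
$$
is continuous for all $k,l\in\mathbb N_0$ and $f_1,\dots,f_k\in C^\infty(\overline\Omega)$.

**Theorem 3.6.** *Let $T\in\mathcal A$.*

$1^\circ$ *$T$ is continuous in $\overline C_*^s$ for $s>0$.*

$2^\circ$ *If also $T^*\in\mathcal A$, then $T$ extends by transposition to a continuous operator in $\overline X^s$ for all $s>-1/p'$.*

*Proof.* Write $T=\sum\chi_iT\chi_j$, using a partition of unity so fine that two supports that meet lie in one chart. If the supports are disjoint, choose $f$ equal to $1$ on the first and $0$ on the second. Then $\chi_iT\chi_j$ is unchanged by commutation with $f$, so it maps $L_2$ into $C^\infty$, and we may use different charts on the two sides. We can thus assume that $\Omega=\mathbb R^n_+$ and that the kernel of $T$ has compact support.

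Fix $j\ge0$ and $x\in\mathbb R^n_+$. Set $h=2^{-j}$, $z=y-x$, $\varphi(y)=\varphi_j(x-y)$ and $\eta=T^t\varphi$, where $T^t$ is the transpose. For $u=r^+U$,
$$
(\varphi_j*Tu)(x)=\sum_kJ_k,\qquad J_k=\int_{\mathbb R^n_+}U_k\,\eta\,dy .\tag{3.7}
$$
Below, $N$ is arbitrarily large, and the constants are independent of $j,k,x$.

*Step 1. Estimates of $\eta$.* Let $T_\beta=(\operatorname{ad}y)^\beta T^t$ denote the iterated commutators with the coordinates. Then
$$
z^\alpha\eta=\sum_{\beta\le\alpha}\binom\alpha\beta T_\beta(z^{\alpha-\beta}\varphi).
$$
By scaling and the vanishing moments, $\|z^\gamma\varphi\|_{H^\sigma(\mathbb R^n)}\le Ch^{|\gamma|-\sigma-n/2}$ for every real $\sigma$. The transpose of $T_\beta$ maps $L_2$ into $H^{|\beta|}$, so $\|T_\beta\psi\|_{L_2}\le C\|\psi\|_{H^{-|\beta|}(\mathbb R^n)}$ for $\psi\in\mathcal S$ supported in $\overline{\mathbb R}^n_+$. This gives the case $l=0$ of
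$$
\|z^\alpha\eta\|_{H^l}\le Ch^{|\alpha|-l-n/2}.\tag{3.8}
$$
It implies the first of the inequalities
$$
\int|\eta|\,(1+|z|/h)^N\,dy\le C,\qquad\Big|\int z^\alpha\eta\,dy\Big|\le Ch^N .\tag{3.9}
$$
For the second, expand $z^\alpha$ in powers of $x$ and $y$. We have $\int y^\beta\eta\,dy=(\varphi_j*Ty^\beta)(x)$. This is $O(h^N(1+|x|)^{-N})$, because $Ty^\beta$ is smooth up to the boundary and has compact support.

If $T^*\in\mathcal A$, then $T_\beta\colon H^{l-|\beta|}\to H^l$, so (3.8) holds also for all $l\ge|\alpha|$. Sobolev's inequality in the variable $z/h$ then gives
$$
|\partial^\gamma\eta(y)|\le Ch^{-n-|\gamma|}(1+|z|/h)^{-N}.\tag{3.10}
$$

*Step 2. The terms $k\le j$.* Since $U_k$ has spectrum in $|\xi|\le C2^k$,
$$
|\partial^\gamma U_k(y)|\le C2^{k|\gamma|}U_k^*(y),\qquad U_k^*(y)\le(1+2^k|z|)^LU_k^*(x).
$$
Expand $U_k$ at $x$ by Taylor's formula, with remainder of order $N$. Apply the first inequality in (3.9) to the remainder and the second to the polynomial. This gives
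$$
|J_k|\le C2^{-N(j-k)}U_k^*(x).
$$
For $k>j$, (3.9) gives $|J_k|\le C\|U_k\|_{L_\infty}$. If $U\in C^s_*$ with $s>0$, the sum (3.7) is therefore $O(2^{-js}\|U\|_{C^s_*})$. By (e), this proves $1^\circ$.

*Step 3. The terms $k>j$ in case $2^\circ$.* Write $U_k=\Delta^NW_k$, where $|\partial^\gamma W_k|\le C2^{k(|\gamma|-2N)}U_k^*$. By Green's formula, $J_k$ equals $\int W_k\Delta^N\eta\,dy$ plus boundary integrals of products $\partial^\gamma W_k\,\partial^\delta\eta$ with $|\gamma|+|\delta|=2N-1$. By (3.10), the interior integral is at most $C2^{-(2N-L)(k-j)}U_k^*(x)$, and each boundary integral is at most
$$
C\,2^{j-k}(1+2^jx_n)^{-2}(\kappa_j*b_k)(x').
$$
Here $b_k=U_k^*(\cdot,0)$ and $\kappa_j(x')=2^{j(n-1)}(1+2^j|x'|)^{-n}$. Altogether,
$$
|\varphi_j*Tu(x)|\le C\sum_k2^{-N|j-k|}U_k^*(x)+C(1+2^jx_n)^{-2}c_j(x'),\qquad c_j=\sum_{k>j}2^{j-k}\kappa_j*b_k .\tag{3.11}
$$

*Step 4. Summation.* By (d), the first term in (3.11) contributes at most $C\|U\|_{X^s}$ to the norm in (e).

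For the second term, note that $b_k(x')\le2^LU_k^*(x',x_n)$ on the strip $2^{-k-1}<x_n<2^{-k}$. These strips are disjoint. So by (d), the sequence $2^{k(s-1/p)}\|b_k\|_{L_p}$ has $\ell_r$-norm at most $C\|U\|_{X^s}$. The same is true of
$$
2^{j(s-1/p)}\|c_j\|_{L_p}\le C\sum_{k>j}2^{-(k-j)(s+1/p')}\,2^{k(s-1/p)}\|b_k\|_{L_p},
$$
because $s+1/p'>0$. In the $B$-case, integration in $x_n$ ends the proof.

In the $F$-case, put $w(\theta)=\theta^{1/(2p)}+\theta^{-1/(2p)}$. The sequence $1/w(2^jx_n)$ is bounded in $\ell_q$, uniformly in $x_n$. Hence $\|(a_j)\|_{\ell_q}\le C\|(w(2^jx_n)a_j)\|_{\ell_p}$ for any numbers $a_j$. Since $\int_0^\infty w(\theta)^p(1+\theta)^{-2p}d\theta<\infty$, we obtain
$$
\big\|\big(2^{js}(1+2^jx_n)^{-2}c_j\big)\big\|^p_{L_p(\ell_q)}\le C\sum_j2^{j(sp-1)}\|c_j\|_{L_p}^p\le C\|U\|_{X^s}^p.\qquad\square
$$

### 3.3 The homogeneous problem

*Proof of Theorem 3.1 $1^\circ$.* A $k$-fold commutator of $Q$ with functions lies in $\Psi^{-k,0}$. By Proposition 3.3, $Q_+\in\mathcal A$, and likewise $Q_+^*\in\mathcal A$. So $Q_+$ is continuous in $\overline X^t$ for $t>-1/p'$. The extension agrees with $r^+Qe^+$ by (a) and (b). Now use (3.3) and (1.3). $\square$

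*Proof of $2^\circ$, and of $4^\circ$ for (3.1).* Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto the kernels of $Q_+$ and $Q_+^*$ in $L_2(\Omega)$. By Proposition 3.4, these kernels are finite dimensional subspaces of $C^\infty(\overline\Omega)$. Let $R$ be the generalized inverse of $Q_+$:
$$
RQ_+=I-\Pi_1,\qquad Q_+R=I-\Pi_2 .\tag{3.12}
$$
By Proposition 3.4 and the closed graph theorem, $R$ is continuous in each $H^l$. From (3.12),
$$
[f,R]=-R[f,Q_+]R-Rf\Pi_2+\Pi_1fR .
$$
The last two terms map $L_2$ into $C^\infty(\overline\Omega)$, and so do their commutators with functions. The Leibniz rule and induction now give $R\in\mathcal A$. In the same way, $R^*\in\mathcal A$.

By Theorem 3.6, $R$ is continuous in $\overline X^t$ for all $t>-1/p'$. The identities (3.12) and $Q_+\Pi_1=\Pi_2Q_+=0$ extend to these spaces by the density in (a). So $Q_+$ is Fredholm in $\overline X^t$, with kernel $\operatorname{ran}\Pi_1$ and range complement $\operatorname{ran}\Pi_2$. By (3.3), the operator (3.1) is Fredholm, with
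$$
\mathcal N=\Lambda_+^{-\mu_0}e^+\operatorname{ran}\Pi_1,\qquad\mathcal M=\Lambda_{-,+}^{m-\mu_0}\operatorname{ran}\Pi_2 .
$$
The inclusion $\mathcal N\subset\mathcal E_{\mu_0}$ is part of Lemma 3.7 below.

For the regularity statement, decrease $\sigma$ so that $\sigma\le s$ and $\sigma-\operatorname{Re}\mu_0<1/p$. By (1.3) and (b), $\Lambda_+^{\mu_0}u=e^+v$ with $v\in\overline X^{\sigma-\operatorname{Re}\mu_0}$. The hypothesis says that $Q_+v\in\overline X^{s-\operatorname{Re}\mu_0}$. Then $v=RQ_+v+\Pi_1v$ lies in this space too. $\square$

### 3.4 Nonhomogeneous boundary conditions

**Lemma 3.7.** *Let $\mu\in\mathbb C$. Then $\Lambda_+^{-\mu}e^+C^\infty(\overline\Omega)\subset\mathcal E_\mu$. For $t=s-\operatorname{Re}\mu>M-1/p'$, $\varrho_{\mu,M}$ extends to a continuous map $X^{\mu(s)}\to\prod_{j<M}Y^{t-j-1/p}$. This map has a continuous right inverse, and its kernel is $X^{(\mu+M)(s)}$.*

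*Proof.* Let $a\sim\sum a_j$ be the symbol of $\Lambda_+^{-\mu}$ in a boundary chart. Condition (1.1) says that, for both signs of $\xi_n$,
$$
\partial_{x_n}^l\partial_{\xi'}^\alpha a_j(x',0,0,\xi_n)=c_{jl\alpha}(x')\,(i\xi_n)^{-\mu-j-|\alpha|},\qquad c_{000}=1 .
$$
Let $\psi\in C_0^\infty(\mathbb R^{n-1})$, and cut off $I^k$ away from $x_n=0$. Inserting the Taylor expansion of $a$ in $(x_n,\xi')$ into the Fourier integral gives
$$
\Lambda_+^{-\mu}(\psi I^k)\sim\sum_{j,l,\alpha}\frac{c_{jl\alpha}}{l!\,\alpha!}\,D^\alpha\psi\;x_n^l\,I^{\mu+k+j+|\alpha|}.
$$
The remainders become arbitrarily smooth. Indeed, $\hat\psi(\xi')$ decreases rapidly, and each $\xi'$-derivative gains a factor $|\xi_n|^{-1}$, as does each factor $x_n$ after an integration by parts.

For smooth $v$ we have $e^+v\sim\sum_k\gamma_kv\,I^k$. Since $x_nI^\nu=(\nu+1)I^{\nu+1}$, it follows that $u=\Lambda_+^{-\mu}e^+v\in\mathcal E_\mu$, with
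$$
\gamma_{\mu,j}u=\gamma_jv+\sum_{k<j}S_{jk}\gamma_kv .\tag{3.13}
$$
Here $S_{jk}$ is a differential operator on $\Sigma$ of order $\le j-k$. This formula defines the extension. The triangular system is invertible, so (c) gives the continuity and the right inverse. Moreover, $\varrho_{\mu,M}u=0$ if and only if $\gamma_jv=0$ for all $j<M$.

Fix $\tau\le t-M$ with $-1/p'<\tau<1/p$. The last condition is equivalent to $e^+v\in\dot X^{\tau+M}$. For if the traces vanish, the jump formula gives $\partial^\alpha e^+v=e^+\partial^\alpha v\in X^\tau$ for $|\alpha|\le M$. Conversely, if $e^+v\in\dot X^{\tau+M}$, the traces can be taken from the exterior, where they are zero. By (1.3) and (b), we conclude that
$$
\varrho_{\mu,M}u=0\iff\Lambda_+^{\mu+M}u\in e^+\overline X^\tau .
$$

By Theorem 3.1 $1^\circ$ with $P=\Lambda_+^{\mu+M}$, we always have $r^+\Lambda_+^{\mu+M}u\in\overline X^{t-M}$. So the kernel is $X^{\mu(s)}\cap X^{(\mu+M)(s)}$. Finally, if $u\in X^{(\mu+M)(s)}$, then $\Lambda_+^\mu u\in\dot X^\tau$ by (1.3), and $r^+\Lambda_+^\mu u\in\overline X^t$ by Theorem 3.1 $1^\circ$. Hence $X^{(\mu+M)(s)}\subset X^{\mu(s)}$. $\square$

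*Proof of $3^\circ$, and of $4^\circ$ for (3.2).* By the lemma, $X^{\mu'(s)}$ is the direct sum of $X^{\mu_0(s)}$ and a copy of the boundary space. In this decomposition, (3.2) is triangular, with (3.1) and the identity on the diagonal. $\square$

This completes the proof of Theorem 3.1.

### 3.5 The factor $d^\mu$

The commutator criterion also gives the boundary behavior in Hölder spaces, with no exceptional exponents.

**Theorem 3.8.** *For $\operatorname{Re}\mu\ge0$ and $s>\operatorname{Re}\mu$, the map $u\mapsto d^{-\mu}r^+u$ is continuous from $C_*^{\mu(s)}$ to $\overline C_*^{s-\operatorname{Re}\mu}$.*

*Proof.* Let $\mathcal P^\nu$ be the set of operators in $\Psi^{-\nu,-\nu}$ that preserve support in $\overline\Omega$. We claim that for $k,l\in\mathbb N_0$,
$$
d^{-\mu}A_+\colon H^l\to H^{l+k}\quad\text{is continuous when }\operatorname{Re}\mu\ge0,\ A\in\mathcal P^{\mu+k}.\tag{3.14}
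$$
The $k$-fold commutators of $\Lambda_+^{-\mu}$ with functions lie in $\mathcal P^{\mu+k}$. So (3.14) gives $d^{-\mu}r^+\Lambda_+^{-\mu}e^+\in\mathcal A$, and Theorem 3.6 $1^\circ$ proves the theorem.

For $k=l=0$, (3.14) follows from Hardy's inequality $\|d^{-\sigma}u\|_{L_2(\Omega)}\le C\|u\|_{\dot H_2^\sigma}$, $\sigma\ge0$.

Next assume (3.14) for $k=0$, some $l$, and all $\mu$. Let $A\in\mathcal P^\mu$ and $v\in H^{l+1}$. For a vector field $Z$, put $\zeta=Z(d)$. The field $V=d\cdot Z$ is tangential, so $Ve^+v=d\,e^+Zv$. With $G=[V,A]-\mu\zeta A\in\mathcal P^\mu$, we find
$$
Z(d^{-\mu}A_+v)=d^{-\mu}A_+Zv+d^{-\mu-1}\big([A,d]_+Zv+G_+v\big).\tag{3.15}
$$
On the conormal bundle, the principal symbol of $[V,A]$ is $-\zeta\xi_n\partial_{\xi_n}a_0=\mu\zeta a_0$, by Euler's identity. So Lemma 3.2 applies to $\Lambda_+^\mu G$, and
$$
\Lambda_+^{\mu+1}Ge^+v=\sum_iG_ie^+V_iv,\qquad G_i\in\Psi^{0,0}.
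$$
This is an $L_2$-function supported in $\overline\Omega$. By Proposition 3.3 it equals $e^+w$ with $w\in H^l$, so $G_+v=r^+\Lambda_+^{-\mu-1}e^+w$. Also $[A,d]\in\mathcal P^{\mu+1}$. The induction hypothesis, for $\mu$ and $\mu+1$, now bounds each term of (3.15) in $H^l$. This proves (3.14) for $k=0$.

The general case follows by induction on $k$, from
$$
Zd^{-\mu}A_+=d^{-\mu}(ZA)_+-\mu\zeta\,d^{-\mu-1}A_+ .\qquad\square
$$

## 4. Other boundary conditions

We now derive the solvability criteria of [G14, Sect. 4] on $\overline\Omega$, for $n\ge2$. One further result on closed manifolds is used, the commutator theorem of Beals and Coifman-Meyer [B77, CM78]. It states that if, for some $\sigma$, an operator in $C^\infty(\Sigma)$ and all its iterated commutators with vector fields are bounded from $H^\sigma(\Sigma)$ to $H^{\sigma-k}(\Sigma)$, then it is a $\psi$do with symbol in $S^k_{1,0}$.

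### 4.1 Conditions of the form $\gamma_0r^+Bu=\psi$

Let $P$ be elliptic with type and factorization index $\mu$, and let $B\in\Psi^{\mu-1+k,\mu}$ with $k\in\mathbb Z$. For $t=s-\operatorname{Re}\mu>\max\{k,0\}-1/p'$, consider
$$
\{r^+P,\gamma_0r^+B\}\colon X^{(\mu-1)(s)}\to\overline X^{s-\operatorname{Re}m}\times Y^{t-k+1/p'}.\tag{4.1}
$$
(The exponents in [G14, (4.3)] are those for $k=m_0$, whereas the order stated there for $B$ corresponds to $k=m_0+1$.) The substitution $u=\Lambda_+^{1-\mu}e^+w$ makes (4.1) equivalent to $\{P'_+,\gamma_0B'_+\}$ on $\overline X^{t+1}$, where
$$
P'=\Lambda_-^{\mu-m}P\Lambda_+^{1-\mu}\in\Psi^{1,0},\qquad B'=B\Lambda_+^{1-\mu}\in\Psi^{k,0}.
$$

By Theorem 3.1 with $M=1$, the system $\{P'_+,\gamma_0\}$ has a smooth finite dimensional kernel $\mathcal N'$ and range complement $\mathcal M'\times\{0\}$. Let $\Pi$ be the orthogonal projection onto $\mathcal N'$. Then
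$$
\mathcal D(w,z)=(P'_+w+z,\ \gamma_0w,\ \Pi w)
$$
is a bijection from $\overline X^{t+1}\times\mathcal M'$ to $\overline X^t\times Y^{t+1/p'}\times\mathcal N'$. Write the first component of $\mathcal D^{-1}(f,\phi,0)$ as $R_Df+K_D\phi$, and set $S_B=\gamma_0B'_+K_D$.

For $A\in\Psi^{\kappa,0}$, $\kappa\in\mathbb Z$, let $a_+=a_0(x',0,\xi',D_n)_+$ be the model operator on $\mathbb R_+$. By (1.1), its symbol is a combination of powers $(1+i\xi_n)^{\kappa-j}$, up to arbitrarily low order. So it has order $\kappa$ in the Sobolev spaces over $\mathbb R_+$.

Since $p_0'=q_0\lambda_+$, (3.4) shows that $\{p'_+,\gamma_0\}\colon H^1(\mathbb R_+)\to L_2(\mathbb R_+)\times\mathbb C$ is bijective. Let $g_0$ solve $p'_+g_0=0$, $g_0(0)=1$. It lies in every $H^l(\mathbb R_+)$, since $p'_+$ is a nonzero multiple of $\partial_n$ plus an operator of order $0$. Put $s_B(x',\xi')=\gamma_0b'_+g_0$. The model problem for (4.1) is uniquely solvable exactly when $s_B(x',\xi')\ne0$.

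**Theorem 4.1.** $1^\circ$ *$S_B$ is a $\psi$do of order $k$. Its symbol $\sigma_B$ has principal part $s_B$, in the sense that $\omega^{-k}\sigma_B(x',\omega\xi')\to s_B(x',\xi')$ as $\omega\to\infty$, uniformly for $|\xi'|=1$.*

$2^\circ$ *The operator (4.1) is Fredholm if and only if $s_B\neq0$ for all $\xi'\ne0$, that is, if and only if $S_B$ is elliptic. If $\widetilde S_B$ is then a parametrix of $S_B$, a parametrix of $\{P'_+,\gamma_0B'_+\}$ is*
$$
\big(\,(I-K_D\widetilde S_B\gamma_0B'_+)R_D\quad K_D\widetilde S_B\,\big).
$$

*Proof.* $1^\circ$. Fix $l\ge\max\{k,0\}$ and work in the $L_2$-scale with $t=l$. Extend vector fields on $\Sigma$ to tangential fields $V$, and let them act as $0$ on the components $\mathcal M'$ and $\mathcal N'$. They commute with $\gamma_0$, and $[V,A_+]=[V,A]_+$. So all iterated commutators of $\mathcal D$ and of $\gamma_0B'_+$ with such fields are bounded. The same holds for $\mathcal D^{-1}$, since $[V,\mathcal D^{-1}]=-\mathcal D^{-1}[V,\mathcal D]\mathcal D^{-1}$ on smooth data. By the commutator theorem, $S_B$ is a $\psi$do of order $k$.

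The continuity of $\mathcal D^{-1}$ also gives
$$
\|\gamma_0B'_+w-S_B\gamma_0w\|_{H^{l-k+1/2}(\Sigma)}\le C\big(\|P'_+w\|_{H^l}+\|w\|_{L_2}\big).\tag{4.2}
$$
We insert $w_\omega=\chi(x')e^{i\omega x'\cdot\xi'}g(\omega x_n)$, where $|\xi'|=1$, $g\in C_0^\infty(\overline{\mathbb R}_+)$, and $\chi\in C_0^\infty$ has $L_2$-norm $1$. For $A\in\Psi^{\kappa,0}$ we have, in $L_2(dx'\,dy)$,
$$
\omega^{-\kappa-|\alpha|}e^{-i\omega x'\cdot\xi'}(D^\alpha A_+w_\omega)(x',y/\omega)\to\chi\,\xi'^{\alpha'}D_y^{\alpha_n}a_+g .
$$
Indeed, dominated convergence in the Fourier integral gives this in the distribution sense, and in $L_2$ when $\kappa+|\alpha|\le0$. In the other cases, repeated use of (3.5) writes $D^\alpha A_+$ as a sum of terms $A_{\beta,+}D^\beta$ with $A_\beta\in\Psi^{0,0}$ and $|\beta|\le\kappa+|\alpha|$. The case of order $0$ applies to each term.

Pair the function on the left in (4.2) with $\chi e^{i\omega x'\cdot\xi'}$, and let $\omega\to\infty$. With $C$ independent of $\chi$ and $g$, we get
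$$
\limsup_{\omega\to\infty}\Big|\int|\chi|^2\big(\gamma_0b'_+g-g(0)\,\omega^{-k}\sigma_B(x',\omega\xi')\big)dx'\Big|\le C\sup_{x'\in\operatorname{supp}\chi}\|p'_+g\|_{H^l(\mathbb R_+)} .
$$
The functions $\omega^{-k}\sigma_B(x',\omega\xi')$ are bounded and equicontinuous for $|\xi'|=1$. We may therefore shrink $\operatorname{supp}\chi$ to a point, and then let $g\to g_0$ in $H^{l+1}(\mathbb R_+)$. This gives the limit, which is uniform by equicontinuity.

$2^\circ$. Modulo operators of finite rank,
$$
\begin{pmatrix}P'_+\\ \gamma_0B'_+\end{pmatrix}\begin{pmatrix}R_D&K_D\end{pmatrix}=\begin{pmatrix}I&0\\ \gamma_0B'_+R_D&S_B\end{pmatrix}.
$$
So (4.1) is Fredholm if and only if $S_B\colon Y^\theta\to Y^{\theta-k}$ is, where $\theta=t+1/p'$. If $S_B$ is elliptic, it is Fredholm, and the parametrix formula follows.

Conversely, if $S_B$ is Fredholm, then $\|\phi\|_{Y^\theta}\le C(\|S_B\phi\|_{Y^{\theta-k}}+\|\phi\|_{Y^{\theta-1}})$. Taking $\phi=\chi e^{i\omega x'\cdot\xi'}$ and letting $\omega\to\infty$ gives $\|\chi\|_{L_p}\le C\|s_B(\cdot,\xi')\chi\|_{L_p}$ for all $\chi$. Hence $s_B\ne0$. $\square$

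### 4.2 The Neumann condition

Since $\partial_{\xi'}\lambda_+=0$ at $\xi'=0$, the operator $S_{10}$ in (3.13) is multiplication by a function $b$. So $\gamma_{\mu-1,1}u=\gamma_0(\partial_n+b)w$. The Neumann condition is thus the case $k=1$, $b_0'=i\xi_n$ of Theorem 4.1.

**Corollary 4.2.** *Let $P\in\Psi^{2\mu,\mu}$ have principal symbol $c(x)|\xi|^{2\mu}$, with $c(x)\ne0$ and $\mu\neq0$. For $s>\operatorname{Re}\mu+1/p$, the following operator is Fredholm:*
$$
\{r^+P,\gamma_{\mu-1,1}\}\colon X^{(\mu-1)(s)}\to\overline X^{s-2\operatorname{Re}\mu}\times Y^{s-\operatorname{Re}\mu-1/p}.
$$

*Proof.* The Fourier transform of $e^+g_0$ is
$$
\lambda_+^{\mu-1}(|\xi'|+i\xi_n)^{-\mu}=(i\xi_n)^{-1}-\mu|\xi'|(i\xi_n)^{-2}+O(|\xi_n|^{-3}),
$$
since the product of this function with $p_0'$ is bounded and holomorphic for $\operatorname{Im}\xi_n>0$. Thus $s_B=g_0'(0)=-\mu|\xi'|\ne0$. $\square$

### 4.3 Systems, further remarks

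The factorization entered only through (3.4). For a square system $P$, (3.4) is the hypothesis of $\mu_0$-reducibility in [G14, Def. 4.6]. Taking the functions $b$ and $c$ in Section 3.1 matrix-valued, the same proof gives Theorem 3.1 for such systems. These are the regularity and Fredholm assertions of [G14, Th. 4.8].

The method shows that $R$ is continuous without describing its symbol. The finer information that $R$ is a truncated $\psi$do plus a singular Green operator belongs to the Boutet de Monvel calculus, and is neither used nor proved here. Of the separate description of the spaces $X^{\mu(s)}$ in [G14, Th. 3.4], we have proved only the Hölder case with $s>\operatorname{Re}\mu\ge0$, which is what (0.1) requires.
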